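\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\io}{\int_0^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\tm}{T_{\mathrm{max}}}

\begin{document}
\title{A short proof of global existence in the 1D fully parabolic chemotaxis system with diffusion $1/(1+u)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the fully parabolic 1d Keller--Segel system with diffusion $1/(1+u)$. Cie\'slak and Fujie showed that its solutions are global, however large the mass is. We give a short proof which uses no Lyapunov functional and no iteration. The sum of $\dx v$ and a primitive of $u$ solves a linear heat equation, and mass conservation is enough to deduce from it that $\dx v$ is bounded. A two-point maximum principle with an explicit barrier then bounds $u$. Both bounds are uniform in time.
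\end{abstract}

\section{Introduction}

Our subject is the quasilinear Keller--Segel problem
\begin{align}\label{P1}
\begin{cases}
\dt u=\dx\left(a(u)\dx u-u\dx v\right) &\mathrm{in}\ (0,T)\times(0,1),\\[1mm]
\dt v=\dx^2v-v+u &\mathrm{in}\ (0,T)\times(0,1),\\[1mm]
\dx u=\dx v=0 &\mathrm{on}\ (0,T)\times\{0,1\},\\[1mm]
u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0 &\mathrm{in}\ (0,1),
\end{cases}
\end{align}
with $a(u)=1/(1+u)$. The initial data are nonnegative and belong to $H^1(0,1)$, which includes $C^1[0,1]$. We write $M:=\io u_0$ and assume $M>0$. (If $M=0$, then $u\equiv0$ and the problem is linear.)

The diffusion $1/(1+u)$ is the case $n=1$ of $(1+u)^{1-2/n}$. In dimensions $n\ge2$ the latter is the borderline between global existence and blowup, and the behaviour of solutions depends on their mass, see \cite{BBTW,LM}. For $n=1$ and $a(u)=(1+u)^{-p}$, solutions are global if $p<1$, or if $p=1$ and the mass is small \cite{BCM}. For $p>1$, blowup was found in \cite{CL} under conditions on the data and the coefficients. In the parabolic-elliptic versions of \eqref{P1} with $p=1$, no smallness of the mass is needed \cite{CL2,CF1}.

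Cie\'slak and Fujie \cite{CF} proved that it is not needed in the fully parabolic case either. Their argument has since been shortened in two places. Bieganowski, Cie\'slak, Fujie and Senba \cite{BCFS} replaced the final bootstrap by a Sobolev embedding and, with further estimates, obtained a bound uniform in time. Cie\'slak, Fujie and Hosono \cite{CFH} derived the central identity more directly. The resulting proof still has four ingredients: the classical Lyapunov functional, which controls $\dt v$; the evolution law of the nonlinear Fisher information $\io a(u)^2|\dx u|^2/u$; further testing identities, which complete this quantity to a second, Lyapunov-like functional; and a coercivity estimate for that functional.

We use none of these. The first equation of \eqref{P1} is never differentiated or tested; it is only integrated over intervals. Our starting point is that
\[
w:=\dx v+\int_0^x(u-M)
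\qquad\text{satisfies}\qquad
\dt w-\dx^2w=\dx\log(1+u)-(1+u)\dx v.
\]
The mass controls $\log(1+u)$ in $L^2$, $1+u$ in $L^1$ and $w-\dx v$ in $L^\infty$. Hence Duhamel's formula bounds $\dx v$ before anything more is known about $u$. We then compare the mass in an interval with a logarithmic function of its length, and this bounds $u$.

Both steps draw on earlier ideas. The cumulative mass goes back to J\"ager and Luckhaus \cite{JL} and was used for the fully parabolic problem in \cite{CL}. The function $w$ equals $\dx(v-\tilde v)$, where $\tilde v$ solves the Neumann problem for $-\dx^2\tilde v=u-M$. Comparing the signal with an elliptic counterpart is an idea used by Fujie and Jiang \cite{FJ} for a different chemotaxis model. The $L^2$ bound of $\log(1+u)$ also appears in \cite{BCFS}. The second step is Kruzhkov's two-point method for gradient estimates \cite{K,AC}, applied to the primitive of $u$. For \emph{parabolic-elliptic} systems, where the bound on $\dx v$ is immediate, moduli of continuity of this primitive were used by Burczak and Granero-Belinch\'on \cite{BG} and by Cao and Fuest \cite{CaoF}. Our contribution is the direct bound on $\dx v$ in the fully parabolic system and its combination with the two-point method. This gives the theorem of \cite{CF} and, at the same time, the uniform bound obtained for this diffusion in \cite{BCFS}.

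\begin{theo}\label{main}
Let $a(u)=\frac1{1+u}$ and let $u_0,v_0\ge0$ be as above. Then \eqref{P1} has exactly one classical solution. It is global, positive for $t>0$, and bounded on $[0,\infty)\times[0,1]$.
\end{theo}

\section{Preliminaries}

The only result on \eqref{P1} that we quote is local solvability. It follows from Amann's general theory \cite[Theorems 14.4, 14.6, 15.5 and Corollary 14.7]{A} and the strong maximum principle, and it holds equally for diffusions that allow blowup. For the present system see \cite[Lemma 2.1]{CaoF}, and also \cite[Proposition 3]{CL}, where the spatial mean is subtracted from $v$.

\begin{lemma}\label{local}
Problem \eqref{P1} has a unique maximal classical solution
\[
(u,v)\in C([0,\tm)\times[0,1];\R^2)\cap C^{1,2}((0,\tm)\times[0,1];\R^2),
\qquad 0<\tm\le\infty.
\]
Both components are smooth and positive on $(0,\tm)\times[0,1]$, and $\io u(t)=M$ for all $t<\tm$. If $u$ and $v$ are bounded on $[0,\tm)\times[0,1]$, then $\tm=\infty$.
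\end{lemma}

We make two normalizations. First, for $t_0\in(0,\tm)$ the solution is bounded on $[0,t_0]\times[0,1]$. Taking $t_0$ as the initial time, we may therefore assume that the solution is smooth up to $t=0$.

Second, we extend $u$ and $v$ to even, $2$-periodic functions of $x\in\R$. At $x=0$ and $x=1$ the derivatives $\dx u$ and $\dx v$ vanish, hence so do $\dt\dx v$ and $\dx^3v=\dt\dx v+\dx v-\dx u$. Thus $u$, $v$ and $\dx v$ belong to $C^{1,2}([0,\tm)\times\R)$, and both equations hold on the whole line. Integrating the first one gives
\begin{equation}\label{flux}
\dt\int_y^xu(t,\xi)\,d\xi=J(t,x)-J(t,y),
\qquad J:=\frac{\dx u}{1+u}-u\dx v.
\end{equation}
From now on $\|\cdot\|_p$ is the norm of $L^p(-1,1)$, so that $\|u(t)\|_1=2M$.

Next we recall a standard estimate for the heat equation, with its proof.

\begin{lemma}\label{heat}
Let $\lambda\ge1$. Let $z\in C^{1,2}$, $f\in C^1$ and $g\in C^0$ be functions on $[0,T]\times\R$, $2$-periodic in $x$, such that
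$\dt z-\dx^2z+\lambda z=\dx f+g$. Then
\[
\sup_{[0,T]}\|z\|_\infty\le\|z(0)\|_\infty+4\sup_{[0,T]}\|f\|_2+\frac{3}{\sqrt\lambda}\sup_{[0,T]}\|g\|_1 .
\]
\end{lemma}

\begin{proof}
The periodic heat kernel $G(s,x)=\frac12+\sum_{k\ge1}e^{-\pi^2k^2s}\cos(\pi kx)$ is positive and $\|G(s)\|_1=1$. Since $\sum_{k\ge1}e^{-\pi^2k^2s}\le\int_0^\infty e^{-\pi^2r^2s}\,dr\le s^{-1/2}$ and $re^{-r}\le1$, we have
\[
\|G(s)\|_\infty\le1+s^{-1/2},\qquad
\|\dx G(s)\|_2^2=\sum_{k\ge1}\pi^2k^2e^{-2\pi^2k^2s}\le s^{-3/2}.
\]
Now apply H\"older's inequality to each convolution in Duhamel's formula
\[
z(t)=e^{-\lambda t}G(t)*z(0)+\int_0^te^{-\lambda s}\big(\dx G(s)*f(t-s)+G(s)*g(t-s)\big)\,ds,
\]
and use $\int_0^\infty e^{-\lambda s}s^{-3/4}\,ds\le\Gamma(\frac14)<4$ and $\int_0^\infty e^{-\lambda s}(1+s^{-1/2})\,ds=\frac1\lambda+\sqrt{\frac\pi\lambda}\le\frac3{\sqrt\lambda}$.
\end{proof}

\section{New auxiliary function}

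In this section we bound $\dx v$. Put
\[
U(t,x):=\int_0^x(u(t,\xi)-M)\,d\xi,\qquad w:=\dx v+U.
\]
By mass conservation both functions are $2$-periodic. They are also odd, and $|U|\le M$, because $\int_0^xu$ and $Mx$ lie in $[0,M]$ for $x\in[0,1]$.

\begin{lemma}\label{identity}
On $[0,\tm)\times\R$ we have
\begin{equation}\label{weq}
\dt w-\dx^2w=\dx\log(1+u)-(1+u)\dx v.
\end{equation}
\end{lemma}

\begin{proof}
As $J(t,0)=0$, formula \eqref{flux} gives $\dt U=\dx\log(1+u)-u\dx v$. As $\dx^2U=\dx u$, the second equation of \eqref{P1} gives $\dt\dx v=\dx^3v+\dx u-\dx v=\dx^2w-\dx v$. Add the two equalities.
\end{proof}

\begin{prop}\label{vx}
The functions $v$ and $\dx v$ are bounded on $[0,\tm)\times\R$.
\end{prop}

\begin{proof}
Lemma \ref{heat} with $z=v$, $\lambda=1$, $f=0$ and $g=u$ yields $|v|\le V:=\|v_0\|_\infty+6M$.

Fix $T<\tm$ and let $K_T:=\max_{[0,T]\times\R}|\dx v|<\infty$. Set $\lambda:=144(1+M)^2$ and add $\lambda w=\lambda\dx v+\lambda U$ to \eqref{weq}. We get $\dt w-\dx^2w+\lambda w=\dx f+g$ with
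\[
f:=\log(1+u)+\lambda v,\qquad g:=\lambda U-(1+u)\dx v.
\]
Since $\log(1+u)=\int_0^u\frac{dr}{1+r}\le\int_0^u\frac{dr}{2\sqrt r}=\sqrt u$, on $[0,T]$ we have
\[
\|f\|_2\le\sqrt{2M}+\sqrt2\,\lambda V,\qquad
\|g\|_1\le2\lambda M+2(1+M)K_T.
\]
Hence Lemma \ref{heat} gives a constant $C$, independent of $T$, such that
\[
K_T\le M+\sup_{[0,T]}\|w\|_\infty\le C+\frac{6(1+M)}{\sqrt\lambda}K_T=C+\frac12K_T.
\]
Thus $K_T\le2C$ for every $T<\tm$.
\end{proof}

\section{Proof of Main theorem}

It remains to show that a bounded drift cannot concentrate the mass.

\begin{prop}\label{ubound}
Let $K>0$ be such that $|\dx v|\le K$ on $[0,\tm)\times\R$, and let $R:=1+\|u_0\|_\infty$. Then
\[
1+u\le L:=\frac{e^{2KR}-1}{2K}\qquad\text{on }[0,\tm)\times\R.
\]
\end{prop}

\begin{proof}
The function $\varphi(s):=\frac1K\log(1+KLs)$ satisfies
\[
\varphi''=-K(\varphi')^2,\qquad\varphi(0)=0,\qquad\varphi'(0)=L,\qquad\varphi(2)=2R.
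\]
By concavity, $\varphi(s)\ge Rs$ on $[0,2]$. Fix $T<\tm$ and consider
\[
Z(t,x,y):=\int_y^x(1+u(t,\xi))\,d\xi-\varphi(x-y),
\qquad0\le t\le T,\quad0\le x-y\le2.
\]
We have $Z\le0$ when $t=0$, when $x=y$, and when $x-y=2$; in the last case $Z=2(1+M)-2R$. Moreover $Z$ is invariant under $(x,y)\mapsto(x+2,y+2)$, so it attains its maximum at some point $(t,x,y)$.

Suppose that this maximum is positive. Then $t>0$ and $0<x-y<2$. Write $p:=\varphi'(x-y)$. The conditions $\dx Z=\partial_yZ=0$ mean that
\[
1+u(t,x)=1+u(t,y)=p,
\]
so that $p\ge1$. The conditions $\dx^2Z\le0$ and $\partial_y^2Z\le0$ mean that
\[
\dx u(t,x)\le-Kp^2,\qquad\dx u(t,y)\ge Kp^2.
\]
Finally $\dt Z\ge0$ at this point. But \eqref{flux} gives
\begin{align}\label{contra}
\dt Z&=\frac{\dx u(t,x)-\dx u(t,y)}{p}-(p-1)\big(\dx v(t,x)-\dx v(t,y)\big)\notag\\
&\le-2Kp+2K(p-1)=-2K<0,
\end{align}
a contradiction. Therefore $Z\le0$ everywhere. Dividing by $x-y$ and letting $y\nearrow x$, we obtain $1+u(t,x)\le\varphi'(0)=L$ for $t\le T$, and $T<\tm$ was arbitrary.
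\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{local} provides a unique maximal classical solution, positive for $t>0$. By Proposition \ref{vx}, $v$ and $\dx v$ are bounded up to $\tm$. By Proposition \ref{ubound}, so is $u$. Hence $\tm=\infty$ by Lemma \ref{local}, and the bounds hold for all times.
\end{proof}

\begin{rem}
The same proof applies if the first equation of \eqref{P1} is replaced by
\[
\dt u=\dx\big((1+u)^{m-1}\dx u-u(1+u)^m\dx v\big)=\dx\big((1+u)^mJ\big),\qquad m\le0.
\]
Indeed, Lemma \ref{local} remains true by \cite[Lemma 2.1]{CaoF}. In \eqref{weq}, the functions $\log(1+u)$ and $1+u$ become $\int_0^u(1+r)^{m-1}\,dr$ and $1+u(1+u)^m$. These are nonnegative and no larger than before, so the estimates in Proposition \ref{vx} are unchanged. In \eqref{contra} both fluxes acquire the same factor $p^m$, so $\dt Z\le-2Kp^m<0$. Thus solutions are global and bounded for every $m\le0$ and every mass. For $m\le-1$ this is due to Cao and Fuest \cite{CaoF}; the range $-1<m<0$ of the fully parabolic problem is left open in \cite{CFH,CaoF}.
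\end{rem}

\end{document}
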